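# Sharp length bounds for access sequences of quantum convex supports

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weis described all faces of the convex support of $k$ observables by a recursion of spectral projections, called access sequences. We determine how far this recursion has to be run. For $n\times n$ matrices, the systems of observables that need $d$ or more steps form a set of codimension at least $\kappa_\beta(d)=\beta d^3/8+O(d^2)$, where $\beta=1$ for real and $\beta=2$ for complex matrices. We give $\kappa_\beta(d)$ in closed form and prove that it is attained for every $d\ge3$. We also find the optimal bound over all finite-dimensional C\*-algebras, which is quadratic. For every admissible $(n,k,d)$ with $d\ge5$, the codimension has order $d^2(d+\sqrt k)$. Finally, we classify the ranks and face dimensions that occur along shortest access sequences.

## 1. Introduction

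### Setting

Let $\mathbb F\in\{\mathbb R,\mathbb C\}$ and $\beta=\dim_{\mathbb R}\mathbb F$. Let $\mathcal A$ be a \*-algebra of matrices over $\mathbb F$ containing the identity $1$. Let $H$ be its self-adjoint part with the trace inner product, and let $\mathcal S(\mathcal A)$ be its set of density matrices. Dimensions of subsets of $H$ are real. For $\mathcal A=M_r(\mathbb F)$, the dimension of $H$ is
$$N(r)=r+\beta\binom r2 .$$

Let $G_k=G_k(\mathcal A)$ be the Grassmannian of subspaces $U\subset H$ with $1\in U$ and $\dim U=k+1$. The *convex support* of $U$ is the orthogonal projection $\mathbb M(U)=\pi_U(\mathcal S(\mathcal A))$, a convex body of dimension $k$. Requiring $1\in U$ loses no generality [W, Remark 1.1].

An *access sequence of length $d$* for $U$ is a sequence of projections
$$1=p_0>p_1>\dots>p_d\neq0$$
in which $p_i$ is the top spectral projection, in the algebra $p_{i-1}\mathcal Ap_{i-1}$, of an element of $p_{i-1}Up_{i-1}$. Equivalently, there is a positive semidefinite $u_i\in p_{i-1}Up_{i-1}$ of trace one with support $p_{i-1}-p_i$. Let $\mathcal P_U$ be the set of projections occurring in access sequences. We omit the zero projection and the empty face throughout.

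**Weis's theorem** [W, Theorem 3.7, Corollary 3.8]. *The map $p\mapsto\pi_U(\mathcal S(p\mathcal Ap))$ is an order isomorphism from $\mathcal P_U$ onto the faces of $\mathbb M(U)$. It maps access sequences bijectively onto the sequences of faces that start at $\mathbb M(U)$ and in which each face is a proper exposed face of its predecessor.*

The face belonging to $p$ has preimage $\mathcal S(p\mathcal Ap)$ in $\mathcal S(\mathcal A)$ and dimension $\dim(pUp)-1$ [W, §3.1, Lemma 3.3].

Call an access sequence *shortest* if no shorter one has the same last term. Let $\operatorname{depth}(U)$ be the greatest length of a shortest access sequence, and put
$$\Sigma_d=\{U\in G_k:\operatorname{depth}(U)\ge d\}.$$
This set is semialgebraic. Weis's recursion finds every face within $d-1$ steps exactly when $U\notin\Sigma_d$.

### Previous results

Wang and Wolkowicz [WW] showed that the least number of steps needed to expose a face equals the *singularity degree* of the system $\{X\succeq0:\pi_U(X)=x\}$, for $x$ in the relative interior of that face. The standard general bound is therefore $\operatorname{depth}(U)\le\min(n-1,k)$ in $M_n(\mathbb F)$. The bound $n-1$ and its sharpness are due to Sturm [S].

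Pataki [P2] recently characterized the systems whose singularity degree equals their number of constraints. He also asked, and studied experimentally, how common the associated numerical pathologies are. Hu [H] proved sharp worst-case bounds for a structured class of relaxations. The faces have been studied in detail for three matrices of size three [SWZ] and size four [J4].

Nondegeneracy is generic in semidefinite programming [AHO]. Jiang and Sturmfels [JS] proved that the subspaces onto which the positive semidefinite cone has a non-closed projection have a hypersurface as their Zariski closure. These two results concern the first occurrence of degeneracy. I know of no earlier bound on $\operatorname{codim}\Sigma_d$ that grows with $d$.

### New results

Write $x_+=\max(x,0)$. For $d\ge3$ define
$$\lambda_\beta(d)=\binom{d-1}2+(\beta-1)\Big\lfloor\frac{(d-3)^2}4\Big\rfloor,$$
$$\kappa_\beta(d)=\binom{d-1}2+\Big(\frac{\beta(d+3)}2-1\Big)\Big\lfloor\frac{(d-3)^2}4\Big\rfloor+\beta\Big(\Big\lfloor\frac d2\Big\rfloor-2\Big)_+ .$$

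| $d$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| $\lambda_2(d)$ | 1 | 3 | 7 | 12 | 19 | 27 |
| $\kappa_1(d)$ | 1 | 3 | 9 | 18 | 32 | 50 |
| $\kappa_2(d)$ | 1 | 3 | 13 | 28 | 53 | 85 |

Codimensions are taken in $G_k$, and the empty set has infinite codimension.

**Theorem 1.** *Let $d\ge3$.*

**(a)** *For every $\mathcal A$ and $k$, $\operatorname{codim}\Sigma_d\ge\lambda_\beta(d)$. Equality holds for $\mathcal A=M_2(\mathbb F)^{\oplus d}$ and a suitable $k$.*

**(b)** *For $\mathcal A=M_n(\mathbb F)$ and all $n,k$, $\operatorname{codim}\Sigma_d\ge\kappa_\beta(d)$. Equality holds for every $n\ge d+1$ when*
$$k=N(\lfloor d/2\rfloor+2)-2+(d\bmod2).$$

**(c)** *There are absolute constants $C_1,C_2>0$ such that, for $\mathcal A=M_n(\mathbb F)$ and $5\le d\le\min(n-1,\,k,\,N(n)-k)$,*
$$C_1\,d^2(d+\sqrt k)\le\operatorname{codim}\Sigma_d\le C_2\,d^2(d+\sqrt k).$$

Part (b) is an analogue, for non-exposed faces, of the von Neumann–Wigner rule for eigenvalue crossings. By Thom's transversality theorem, *every* member of a generic smooth $D$-parameter family in $G_k(M_n(\mathbb F))$ has depth less than $d$ whenever $\kappa_\beta(d)>D$. In such a family, Weis's theorem holds with sequences of length at most
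$$(8D/\beta)^{1/3}+O(1),$$
independently of $n$ and $k$. The threshold is optimal, because a transversal intersection with a top-dimensional stratum of $\Sigma_d$ survives perturbation.

The next theorem determines which numerical data Weis's bijection can match. It also shows that the upper limit on $d$ in (c) is exactly the condition $\Sigma_d\ne\emptyset$.

**Theorem 2.** *Let $\mathcal A=M_n(\mathbb F)$ and $d\ge1$. Given integers $n=r_0>\dots>r_d\ge1$ and $k_0>\dots>k_d\ge0$, put $c_i=N(r_i)-1-k_i$.*

1. *Some $U$ has an access sequence with ranks $r_i$ and face dimensions $k_i$ if and only if $c_0\ge\dots\ge c_d\ge0$.*
2. *Some $U$ has a shortest access sequence with these data if and only if $c_0>\dots>c_{d-1}\ge c_d\ge0$.*
3. *The maximal depth on $G_k$ is exactly $\min(n-1,\,k,\,N(n)-k)$.*

For generic $U$ the recursion can be removed. This is essentially a transversality statement in the spirit of [AHO]. We record it because it is the first case of our dimension count.

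**Proposition 3.** *For every $\mathcal A$ and all $U$ in a dense open semialgebraic subset of $G_k$, the set $\mathcal P_U$ consists of $1$ and all nonzero projections of $\mathcal A$ lying below the top spectral projection of some $u\in U\setminus\mathbb R1$. Moreover, $\pi_U$ is injective on $\mathcal S(p\mathcal Ap)$ for every $p\in\mathcal P_U\setminus\{1\}$.*

We use standard facts on semialgebraic sets [BCR]. Sets defined by first-order conditions are semialgebraic and have finite smooth stratifications. Taking the closure preserves dimension. If all nonempty fibres of a semialgebraic map $f$ on $X$ have dimension at most $m$, then $\dim X\le\dim f(X)+m$. If they all have dimension at least $m$, the reverse inequality holds.

## 2. The structure of one step

For a projection $p$ put $H_p=pHp$. For orthogonal projections $p,q$ put $H_{q,p}=\{qxp+pxq:x\in H\}$. This space is real-linearly isomorphic to $q\mathcal Ap$, so its dimension is a multiple of $\beta$.

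Given an access sequence and matrices $u_i$ as above, define
$$q_i=p_{i-1}-p_i,\qquad U_i=p_iUp_i,\qquad L_i=U^\perp\cap H_{p_i},$$
$$r_i=\operatorname{rank}p_i,\qquad k_i=\dim U_i-1,\qquad c_i=\dim L_i .$$
The space $L_i$ is the orthogonal complement of $U_i$ in $H_{p_i}$, and it consists of traceless matrices.

Decompose
$$H_{p_{i-1}}=T_i\oplus H_{p_i},\qquad T_i=H_{q_i}\oplus H_{q_i,p_i},$$
and put
$$K_i=U_{i-1}\cap T_i,\qquad E_i=\pi_{T_i}(L_{i-1}).$$
Then $K_i$ and $E_i$ are orthogonal complements in $T_i$, and $u_i\in K_i$. Also, $K_i$ is the kernel of the compression $U_{i-1}\to U_i$, and $L_i$ is the kernel of the projection $L_{i-1}\to E_i$. Hence the nonnegative integers
$$s_i=\dim K_i-1,\qquad e_i=\dim E_i,\qquad t_i=\dim T_i-1$$
satisfy
$$s_i=k_{i-1}-k_i-1,\qquad e_i=c_{i-1}-c_i,\qquad s_i+e_i=t_i. \tag{1}$$

We will build $L_0=U^\perp$ from the bottom up. Fix $p_{i-1}>p_i$, the matrix $u_i$, and a traceless subspace $L_i\subset H_{p_i}$ with orthogonal complement $U_i$ in $H_{p_i}$. An *extension* of $L_i$ is a traceless subspace $L_{i-1}\subset H_{p_{i-1}}\cap u_i^\perp$ with $L_{i-1}\cap H_{p_i}=L_i$.

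**Lemma 4.** *Extensions of dimension $c_i+e_i$ correspond bijectively to pairs $(E_i,\varphi)$, where*

- *$E_i$ is an $e_i$-dimensional subspace of the $t_i$-dimensional space $T_i\cap u_i^\perp$;*
- *$\varphi:E_i\to U_i$ is linear, with $\operatorname{tr}\varphi(x)=-\operatorname{tr}x$.*

*The correspondence is $L_{i-1}=L_i\oplus\{x+\varphi(x):x\in E_i\}$. The space $E_i$ ranges over a Grassmannian of dimension $e_is_i$, and $\varphi$ over an affine space of dimension $e_ik_i$.*

*Proof.* The orthogonal complement of $L_i$ in an extension lies in $T_i\oplus U_i$ and projects injectively to $T_i$. So it is such a graph. Conversely, every such graph gives an extension. The trace is a nonzero functional on the $(k_i+1)$-dimensional space $U_i\ni p_i$, which gives the last assertion. ∎

The next lemma gives a necessary condition for a sequence to be shortest. The off-diagonal obstruction in it is related to Pataki's criterion for badly behaved semidefinite systems [P1]. A merging lemma for the case $E_i=0$ appears in [H].

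**Lemma 5.** *In a shortest access sequence of length $d$,*
$$E_i\cap H_{q_i,p_{i+1}}\ne0\qquad(1\le i\le d-1). \tag{2}$$

*Proof.* Suppose that (2) fails for some $i$. Since $E_i$ is the orthogonal complement of $K_i$ in $T_i$, the orthogonal projection $K_i\to H_{q_i,p_{i+1}}$ is onto.

Choose $v\in U_{i-1}$ with $p_ivp_i=u_{i+1}$. After subtracting an element of $K_i$, we may also assume $q_ivp_{i+1}=0$. Then $vp_{i+1}=0$, so $v\in H_{q_i+q_{i+1}}$. Its diagonal block at $q_{i+1}$ is positive definite. By the Schur complement criterion, $v+\tau u_i$ is positive semidefinite with support $q_i+q_{i+1}$ for large $\tau$. Thus $p_i$ can be deleted from the sequence, a contradiction. ∎

For a sufficient condition, call $Y\in L_{i-1}$ a *certificate at $i$* if its compression to $q_i+q_{i+1}$ is positive or negative semidefinite with support $q_{i+1}$.

**Lemma 6.** *An access sequence of length $d$ with certificates at $1,\dots,d-1$ is shortest.*

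*Proof.* We first show, by downward induction on $i$, that
$$u\in U_{i-1},\quad u\succeq0,\quad up_d=0\quad\Longrightarrow\quad up_i=0. \tag{3}$$
This is trivial for $i=d$. For $i<d$, apply the induction hypothesis to $p_iup_i\in U_i$. It gives $p_{i+1}up_{i+1}=0$, so $u\in H_{q_i+q_{i+1}}$ by positivity. Orthogonality to the certificate at $i$ now gives $q_{i+1}uq_{i+1}=0$. Hence $up_i=0$.

The rest is the usual comparison with greedy facial reduction, as in [WW]. Let $(p_i')_{i\le d'}$ be another access sequence ending in $p_d$, with matrices $u_i'$, and suppose $d'<d$. If $p'_{i-1}\ge p_{i-1}$, then (3) applies to $p_{i-1}u_i'p_{i-1}$. This gives $u_i'p_i=0$, and so $p_i'\ge p_i$. By induction, $p_d=p'_{d'}\ge p_{d'}>p_d$, which is impossible. ∎

## 3. Proof of Theorem 2

Necessity in parts 1 and 2 follows from (1) and Lemma 5.

For sufficiency, fix a decreasing sequence of projections with the given ranks, and take $u_i=q_i/\operatorname{tr}q_i$. The hypotheses give $0\le e_i\le t_i$ for $e_i=c_{i-1}-c_i$. Start with any traceless $L_d\subset H_{p_d}$ of dimension $c_d$, and extend it repeatedly by Lemma 4. Then $U=L_0^\perp$ proves part 1.

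In part 2 we have $e_i\ge1$ for $i<d$. For these $i$, choose $E_i$ to contain a nonzero $B\in H_{q_i,p_{i+1}}$, and choose $\varphi$ with
$$\varphi(B)=q_{i+1}-\frac{\operatorname{tr}q_{i+1}}{\operatorname{tr}p_{i+1}}\,p_{i+1}. \tag{4}$$
This is allowed because $B$ and the right side are traceless, and $q_{i+1},p_i\in U_i$. Then $B+\varphi(B)$ is a certificate at $i$, and Lemma 6 applies.

For part 3, a shortest sequence satisfies $d\le n-1$, $d\le k$ and $d-1\le c_0=N(n)-1-k$. Conversely, let $d=\min(n-1,k,N(n)-k)$. The case $d=0$ is trivial. Otherwise take $r_i=d+1-i$ for $1\le i\le d$, and $k_d=c_d=0$. Then every $t_i\ge1$, and
$$d-1\le N(n)-1-k\le N(n)-1-d=\sum_{i=1}^dt_i .$$
So there are integers $e_i\in[1,t_i]$ for $i<d$, and $e_d\in[0,t_d]$, with sum $N(n)-1-k$. Through (1) they define data satisfying part 2, with $k_0=k$. ∎

## 4. Lower bounds

### 4.1 Counting chains

An *$\ell$-chain* is a tuple $(U,u_1,\dots,u_\ell)$ in which the $u_i$ define an access sequence for $U\in G_k$. The chains fall into finitely many semialgebraic sets according to the values of $t_i$ and $c_i$. Fix these values.

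Given $p_{i-1}$, the projections below it form finitely many orbits under the unitary group of $p_{i-1}\mathcal Ap_{i-1}$. The orbit of $p_i$ has tangent space $H_{q_i,p_i}$. Given $p_i$, the matrix $u_i$ has $\dim H_{q_i}-1$ parameters. So the tuples $(u_1,\dots,u_\ell)$ form a set of dimension at most $\sum t_i$.

For a fixed tuple, $L_\ell$ ranges over a Grassmannian of dimension $k_\ell c_\ell$. The spaces $L_{\ell-1},\dots,L_0$ are then chosen by Lemma 4. Put
$$w_i=c_i+s_i(c_i-1).$$
Expanding $k_{i-1}c_{i-1}=(k_i+s_i+1)(c_i+e_i)$ gives
$$t_i+e_is_i+e_ik_i=k_{i-1}c_{i-1}-k_ic_i-w_i .$$
Since $\dim G_k=k_0c_0$, the total number of parameters is
$$k_\ell c_\ell+\sum_{i=1}^\ell(t_i+e_is_i+e_ik_i)=\dim G_k-\sum_{i=1}^\ell w_i. \tag{5}$$

**Proof of Proposition 3.** Take $\ell=1$. If $c_1\ge1$, then $w_1\ge1$. By (5), the spaces $U$ admitting such a chain lie in a closed semialgebraic set of positive codimension. For every other $U$, each first step has $U_1=H_{p_1}$. Then every nonzero projection $p<p_1$ can be the next term, and $\pi_U$ is injective on $H_{p_1}$. ∎

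### 4.2 The main estimate

From now on, $d\ge3$ and
$$\ell=d-2,\qquad \mu_i=\min(i-1,\ell-i)\quad(1\le i\le\ell).$$

Let $U\in\Sigma_d$, and take a shortest access sequence of length at least $d$. By Lemma 5, $e_i\ge1$ for $i\le\ell+1$. Consequently
$$c_i\ge\ell+1-i\quad(i\le\ell),\qquad \sum_{i=1}^\ell c_i\ge\binom{d-1}2+\sum_{i=1}^\ell(e_i-1)(i-1). \tag{6}$$
The second inequality follows from $c_i=c_\ell+\sum_{i<j\le\ell}e_j$. It is an equality when $c_\ell=1$.

Keep only the $\ell$-chain formed by the first $\ell$ steps. For $i<\ell$, condition (2) restricts $E_i$. The codimension of $H_{q_i,p_{i+1}}$ in $T_i\cap u_i^\perp$ is
$$b_i=\dim H_{q_i}-1+\dim H_{q_i,q_{i+1}} .$$

In $\mathbb R^t$, the $e$-planes ($e\ge1$) that meet a fixed nonzero subspace of codimension $b$ nontrivially form a set of codimension $(b+1-e)_+$. Indeed, if $e>b$, every $e$-plane does so. If $e\le b$, choosing a line in the subspace and then an $e$-plane through it gives a generically injective parametrization with $(t-b-1)+(e-1)(t-e)$ parameters.

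Partition the chains further by the values of $b_i$. By (5), $\Sigma_d$ is covered by finitely many semialgebraic sets, each of codimension at least the corresponding value of
$$\Phi=\sum_{i=1}^\ell w_i+\sum_{i=1}^{\ell-1}(b_i+1-e_i)_+ .$$

**Lemma 7.** *Each of these values satisfies*
$$\Phi\ \ge\ \binom{d-1}2+\sum_{i=1}^\ell(t_i-1)\mu_i+\sum_{(\ell+1)/2<i<\ell}b_i. \tag{7}$$
*Equality holds for the data*
$$c_\ell=1,\qquad e_i=t_i\ \text{ for } i\le\tfrac{\ell+1}2,\qquad e_i=1\ \text{ for } \tfrac{\ell+1}2<i\le\ell. \tag{8}$$

*Proof.* By (6),
$$\sum_{i=1}^\ell w_i\ge\binom{d-1}2+\sum_{i=1}^\ell\big[(e_i-1)(i-1)+s_i(\ell-i)\big].$$
The numbers $e_i-1$ and $s_i$ are nonnegative with sum $t_i-1$. So the bracket is at least $(t_i-1)\mu_i$.

If $i>(\ell+1)/2$, then $i-1\ge\mu_i+1$, so the bracket is at least $(t_i-1)\mu_i+(e_i-1)$. Now use $(e_i-1)+(b_i+1-e_i)_+\ge b_i$. This proves (7).

Under (8), we have $c_i=\ell+1-i$ whenever $s_i>0$. Also $(b_i+1-e_i)_+=0$ when $e_i=t_i$, because $b_i<t_i$. So every estimate used is an equality. ∎

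### 4.3 The lower bounds in Theorem 1

We have $\sum\mu_i=\lfloor(d-3)^2/4\rfloor$ and $\mu_i=\mu_{\ell+1-i}$.

**(a)** By (2), $t_i\ge\dim H_{q_i,p_{i+1}}\ge\beta$. So (7) gives $\Phi\ge\lambda_\beta(d)$.

**(b)** In $M_n(\mathbb F)$ we have $t_i\ge\beta r_i\ge\beta(d+1-i)$ and $b_i\ge\beta$. By the symmetry of $\mu_i$,
$$\sum_i(d+1-i)\mu_i=\frac{d+3}2\sum_i\mu_i .$$
The last sum in (7) has $(\lfloor d/2\rfloor-2)_+$ terms. So $\Phi\ge\kappa_\beta(d)$.

**(c)** Write $\gtrsim$ for an inequality up to a positive absolute constant. Part (b) gives $\Phi\gtrsim d^3$, so it remains to show $\Phi\gtrsim d^2\sqrt k$. Put $h=\lceil\ell/2\rceil$. Since $d\ge5$, we have $2\le h<\ell$.

Suppose $k_h\le k/2$. By (1) and (6),
$$w_i=1+(s_i+1)(c_i-1)\ge(k_{i-1}-k_i)(\ell-i).$$
Summing over $i\le h$ gives $\Phi\ge(\ell-h)k/2\gtrsim dk$. Hence $\Phi\gtrsim\sqrt{dk\cdot d^3}=d^2\sqrt k$.

Suppose $k_h>k/2$. For $i\le h$ we have $r_i^2\ge N(r_i)>k/2$ and $r_i\ge3$, so $t_i-1\gtrsim\sqrt k$. Since $\sum_{i\le h}\mu_i=\binom h2\gtrsim d^2$, inequality (7) gives $\Phi\gtrsim d^2\sqrt k$. ∎

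## 5. Upper bounds

We construct large families of chains that extend to shortest sequences of length $d$. We then bound the dimension lost on passing from a chain to $U$.

### 5.1 The construction

Fix projections $1=p_0>\dots>p_\ell$ of one of the following two kinds.

- **Matrix case.** $\mathcal A=M_n(\mathbb F)$, $r_\ell\ge3$, and $q_2,\dots,q_\ell$ have rank one.
- **Sum case.** $\mathcal A=M_2(\mathbb F)^{\oplus d}$, and $q_i$ is a rank-one projection in the $i$-th summand for $i\le\ell$.

Allow all conjugates of this sequence by unitaries of $\mathcal A$, and all positive semidefinite trace-one $u_i$ with support $q_i$. The resulting tuples $(u_1,\dots,u_\ell)$ form a set of dimension exactly $\sum t_i$. Fix integers $c_\ell\ge1$ and $e_i\in[1,t_i]$. They determine all $s_i,k_i,c_i$ through (1).

A *tail* for a traceless space $L_\ell\subset H_{p_\ell}$ is a continuation of the access sequence by two steps $p_\ell>p_{\ell+1}>p_{\ell+2}\ne0$ such that $q_{\ell+1},q_{\ell+2}$ have rank one and $L_\ell$ contains a certificate at $\ell+1$. In the sum case we require $q_{\ell+1},q_{\ell+2}$ to lie in the last two summands.

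**Lemma 8.** *Let $L_\ell=\mathbb RZ$, with $Z$ traceless and invertible on $\operatorname{ran}p_\ell$. In the matrix case, each unit vector $\eta\in\operatorname{ran}p_\ell$ with $\eta^*Z\eta=0$ gives a tail with $q_{\ell+1}=\eta\eta^*$. In the sum case, a tail exists if the $(\ell+1)$-st block of $Z$ is indefinite. In both cases a nonempty open set of traceless lines has tails.*

*Proof.* In the matrix case, the vectors $\eta$ and $Z\eta$ are nonzero and orthogonal. Let $W\neq0$ be their orthogonal complement in $\operatorname{ran}p_\ell$. If $x\in W$ and $Zx\perp W$, then also $Zx\perp\eta$. So $Zx\in\mathbb FZ\eta$, which forces $x=0$. Thus the compression of $Z$ to $W$ is invertible, and there is a unit vector $\zeta\in W$ with $\zeta^*Z\zeta\ne0$.

In the sum case, take unit vectors $\eta$ in summand $\ell+1$ and $\zeta$ in summand $\ell+2$ with $\eta^*Z\eta=0$ and $\zeta^*Z\zeta\ne0$.

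In both cases put $q_{\ell+1}=\eta\eta^*$ and $q_{\ell+2}=\zeta\zeta^*$. Then $q_{\ell+1}\perp L_\ell$, and $L_{\ell+1}=0$ because $Z$ is invertible. So both steps are valid. The compression of $Z$ to the span of $\eta,\zeta$ is $\operatorname{diag}(0,\zeta^*Z\zeta)$, so $Z$ is a certificate.

For the last assertion, invertible matrices are open and dense among traceless ones. A nonzero traceless matrix is indefinite, so $\eta$ exists in the matrix case. The extra condition in the sum case is open and can be met. ∎

Let $L_i$ be obtained from $L_\ell$ by successive extensions of the prescribed dimensions. Call $L_i$ *good* if there is a tail for which certificates exist at $i+1,\dots,\ell+1$. This is a semialgebraic condition. If $L_0$ is good, then $L_0^\perp\in\Sigma_d$ by Lemma 6.

**Good extensions.** Let $L_i$ be good, with $1\le i\le\ell$, and fix a tail witnessing this. In both cases $H_{q_i,p_{i+1}}\ne0$. Choose $E_i$ to contain a nonzero $B\in H_{q_i,p_{i+1}}$, and choose $\varphi$ with
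$$\langle\varphi(B),q_{i+1}\rangle\ne0 .$$
Since $q_{i+1}$ has rank one, $B+\varphi(B)$ is a certificate at $i$. So the extension is good. The condition on $\varphi$ is open, and (4) satisfies it because $q_{i+1}=u_{i+1}\in U_i$.

Thus the good extensions have codimension at most
$$\delta_i=(b_i+1-e_i)_+\le s_i \tag{9}$$
among all extensions. The inequality holds because $b_i<t_i$.

**Fibres.** Fix $p_{i-1}$ and $U_{i-1}$. We claim that the possible matrices $u_i$, with the prescribed rank and the prescribed $s_i$, form a set of dimension
$$f_i\le s_i. \tag{10}$$
Take a smooth curve $u(\tau)$ in this set. Its kernel projection $p(\tau)\le p_{i-1}$ is smooth, because the rank is constant. Differentiating $up=0$ and multiplying by $p$ gives $p\dot up=0$. Hence $\dot u$ lies in the traceless part of $K_i$, which has dimension $s_i$. This bounds the dimension of every smooth stratum.

Suppose the good spaces $L_\ell$ have codimension at most $\delta_*$ in their Grassmannian. By (5), the chains with good $L_0$ form a set of dimension at least $\dim G_k-\delta_*-\sum(w_i+\delta_i)$. Its projection to $G_k$ has fibres of dimension at most $\sum f_i$. Therefore
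$$\operatorname{codim}\Sigma_d\le\delta_*+\sum_{i=1}^\ell(w_i+\delta_i+f_i). \tag{11}$$
The same argument applies to a semialgebraic subfamily of good chains, with any uniform bounds $\delta_*,\delta_i,f_i$ valid for that subfamily.

### 5.2 Equality in Theorem 1(a) and (b)

Use the data (8). In the matrix case, take $n\ge d+1$ and $r_i=d+1-i$ for $1\le i\le\ell$. Start from the lines $\mathbb RZ$ of Lemma 8, so that $\delta_*=0$.

For $i\le(\ell+1)/2$ we have $s_i=0$. Hence $\delta_i=f_i=0$ by (9) and (10).

Now let $i>(\ell+1)/2$. Then $q_i=\xi\xi^*$ has rank one, $T_i\cap u_i^\perp=H_{q_i,p_i}$, and
$$E_i=\mathbb RB,\qquad B=\xi y^*+y\xi^*,\qquad 0\ne y\in\operatorname{ran}p_i .$$
The following choices of $y$ give good extensions, for a nonempty open set of $\varphi$.

- **Sum case.** Here $y$ lies in the $i$-th summand, and every such $y$ is allowed. Thus $\delta_i=b_i=0$.
- **Matrix case, $i<\ell$.** We allow $y\in\operatorname{ran}p_{i+1}$. Thus $\delta_i=b_i=\beta$.
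- **Matrix case, $i=\ell$.** We allow the nonempty open set of $y$ for which $Z$ is indefinite on the plane $y^\perp\cap\operatorname{ran}p_\ell$. Choose a unit vector $\eta$ in this plane with $\eta^*Z\eta=0$, and use the tail of Lemma 8. Then $y\in\operatorname{ran}p_{\ell+1}$, as required. So we may take $\delta_\ell=0$.

To obtain finite fibres, we require in addition that $L_{i-1}$ contain a matrix invertible on $\operatorname{ran}p_{i-1}$, for each $i>(\ell+1)/2$. We check by downward induction that this costs no dimension.

Let $Z_i\in L_i$ be invertible on $\operatorname{ran}p_i$. The polynomial $y^*Z_i^{-1}y$ does not vanish identically on the allowed set of $y$:

- In the sum case, the relevant block of $Z_i$ is a nonzero scalar.
- In the matrix case with $i<\ell$, a nondegenerate Hermitian form in dimension at least three cannot vanish on a hyperplane.
- In the matrix case with $i=\ell$, the allowed set is open.

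Discard the zeros of this polynomial. The matrix
$$B+\varphi(B)+\tau Z_i=\begin{pmatrix}0&y^*\\ y&\varphi(B)+\tau Z_i\end{pmatrix}\in L_{i-1}$$
has Schur complement $-\tau^{-1}y^*Z_i^{-1}y+O(\tau^{-2})$. So it is invertible for large $\tau$, which completes the induction.

In this subfamily, $f_i=0$ also for $i>(\ell+1)/2$. To see this, fix $p_{i-1}$ and $L_{i-1}$. The determinant on $\operatorname{ran}p_{i-1}$ is a nonzero polynomial on $L_{i-1}$, and it vanishes on the hyperplane $L_i$. It has finitely many linear factors up to scale, so there are finitely many possibilities for $L_i$. Each determines $p_i$, since $\operatorname{ran}p_i$ is the sum of the ranges of the elements of $L_i$. It therefore also determines $u_i=q_i$.

Now (11) and the equality case of Lemma 7 show that $\operatorname{codim}\Sigma_d$ is at most the right side of (7).

In the sum case, $t_i=\beta$ and $b_i=0$, so this number is $\lambda_\beta(d)$.

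In the matrix case, $\mu_1=0$, while $t_i=\beta(d+1-i)$ and $b_i=\beta$ for $i\ge2$. So the number is $\kappa_\beta(d)$. To compute $k$, put $a=\lfloor\ell/2\rfloor$ and $j=\ell-a$. Then $r_j=a+3$, $c_j=a+1$, and $s_i=0$ for $i\le j$. Hence
$$k=k_j+j=N(a+3)-2+\ell-2a=N(\lfloor d/2\rfloor+2)-2+(d\bmod2).$$
This proves (a) and (b). ∎

### 5.3 The upper bound in Theorem 1(c)

Put $R=d+\sqrt k$. Let $r\ge3$ be the least integer with $k\le N(r+\ell)-d$. The hypotheses give $r+\ell\le n$. If $r>3$, then $N(r+\ell-1)<k+d\le2k$. So $r+\ell=O(R)$ in all cases.

Use the matrix case with
$$r_i=r+\ell-i\quad(1\le i\le\ell),\qquad k_\ell=\min(N(r)-2,\;k-\ell)\ge2 .$$
Note that $N(x+1)-N(x)=1+\beta x$.

If $r>3$, minimality gives
$$k-\ell\ge N(r+\ell-1)-2\ell-1\ge N(r)+5(\ell-1)-2\ell-1\ge N(r)-2 .$$
Then $c_\ell=1$, and $\delta_*=0$ by Lemma 8.

If $r=3$, then $2\le k_\ell\le N(3)-2$ and $c_\ell\le6$. The construction of Section 3, applied in $M_3(\mathbb F)$, gives at least one good $L_\ell$. So we may take $\delta_*=k_\ell c_\ell\le16$.

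The number $\sigma=k-\ell-k_\ell$ satisfies
$$0\le\sigma\le N(r+\ell)-N(r)-2\ell=\sum_{i=1}^\ell(\beta r_i-1).$$
Write $\sigma=\sum s_i$ with $0\le s_i\le\beta r_i-1$, making $s_\ell$ as large as possible, then $s_{\ell-1}$, and so on. Put $e_i=t_i-s_i\ge1$. These data give $k_0=k$.

For $i\ge2$ we have $t_i=\beta r_i=O(R)$. Hence $c_i=O(dR)$ for all $i\ge1$. If $s_i>0$, then $e_j=1$ for all $i<j\le\ell$, so $c_i=O(d)$. Since $s_i=O(R)$, it follows that $w_i=O(dR)$ for every $i$.

By (9), (10) and (11),
$$\operatorname{codim}\Sigma_d\le16+\sum_{i=1}^\ell(w_i+2s_i)=O(d^2R).$$
This completes the proof of Theorem 1. ∎

**Remark.** The smallest systems of depth $d$ are not the most common ones. For $n=d+1$ and $k=d$, as in Sturm's example, depth $d$ forces $s_i=0$ and $c_i=\beta\binom{d+1-i}2$. Then (5) gives codimension at least $\beta\big(\binom{d+1}3-1\big)\sim\beta d^3/6$. The optimum $\beta d^3/8$ comes from pattern (8): the sequence passes to a facet at each step of its first half, and makes the largest permitted dimension drops in its second half.
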